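# The geometric height pairing as a cup product in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rössler and Szamuely extended Beilinson's geometric height pairing to bases of any dimension, using perverse sheaves. We give a short proof of their theorem that uses neither perverse sheaves nor alterations, and that works over any ground field. Abel–Jacobi classes are unramified along every divisor of the base, and the height is their ordinary cup product outside a subset of codimension two.

## 1. Introduction

Let $k$ be a field and $\ell$ a prime invertible in $k$. Let $B$ be a smooth integral $k$-scheme of finite type with function field $K$, and let $X$ be a smooth proper integral $K$-variety of dimension $d$. Write $CH^p_{\rm hom}(X)_{\mathbf Q}$ for the kernel of the cycle map $CH^p(X)_{\mathbf Q}\to H^{2p}(X_{\bar K},\mathbf Q_\ell(p))$. As usual,
$$H^2(B,\mathbf Q_\ell(1))=\mathbf Q\otimes\varprojlim_n H^2_{\text{ét}}(B,\mu_{\ell^n}).$$

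**Theorem.** *For $p+q=d+1$ there is a canonical pairing*
$$h:\ CH^p_{\rm hom}(X)_{\mathbf Q}\otimes CH^q_{\rm hom}(X)_{\mathbf Q}\longrightarrow H^2(B,\mathbf Q_\ell(1)).$$
*If $k$ is algebraically closed and $B$ is a proper curve, then $h$ followed by the trace isomorphism $H^2(B,\mathbf Q_\ell(1))\cong\mathbf Q_\ell$ is Beilinson's height pairing.*

### Previous results

Beilinson [Be, §1.1] treated curves and asked for an extension to higher dimension. Rössler and Szamuely [RS, Theorem 1.1] proved the theorem for $k$ algebraically closed or algebraic over a finite field. They pair the cohomology groups of two perverse intermediate extensions. They then show in two ways that cycle classes lie in these groups.

- The first way uses the theory of weights of Weil II, Gabber's purity theorem for intermediate extensions, and the specialization of derived categories in [BBD, §6].
- The second uses de Jong's alterations and the decomposition theorem.

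I know of no other proof. Wisson [Wi] builds on this construction and on the decomposition theorem to compare the pairing with intersection products. Kahn [Ka] constructs a pairing with values in $\operatorname{Pic}(B)_{\mathbf Q}$, on subgroups that in general are only conjectured to contain the homologically trivial cycles.

### What is new

We show that the problem involves only the codimension-one points of $B$. There it is a statement about first cohomology groups of Galois representations. The proof consists of three short lemmas.

1. Two Galois cohomology classes that are unramified along every divisor have a cup product on $B$. This replaces the intermediate extension and its duality theory.
2. On a curve over a finite field, a class with coefficients of weight $-1$ is unramified. This follows from the convergence of one Euler product.
3. Abhyankar's lemma carries the second statement from curves to divisors.

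The last two lemmas replace Sections 3–5 of [RS]. Beyond basic étale cohomology, the only deep input is the Riemann hypothesis for varieties over finite fields. For projective $X$, this means Weil I alone. We assume neither Beilinson's key lemma [Be, 1.1.1] nor the local invariant cycle theorem, so the case of curves is reproved too.

The argument is the same for every field $k$. In particular it gives the cohomological pairing over an arbitrary perfect field, a case left open in the introduction of [RS].

Some of the ideas are borrowed. The use of weights and specialization for this problem is in [RS]; for Abel–Jacobi maps over global function fields see also [Ra, §3]. The proof of Lemma 2 is a special case of Deligne's tensor power argument [D2, 1.8.1]. The Hodge-theoretic analogue of Lemma 3 is the known fact that admissible normal functions have, up to torsion, no singularities in codimension one (cf. [BFNP]).

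## 2. Conventions and standard facts

A *representation* is continuous and finite-dimensional over $\mathbf Q_\ell$. Group cohomology is continuous. If $\Lambda$ is a stable lattice in a representation $V$ of a profinite group $G$, then $H^1(G,V)=H^1(G,\Lambda)\otimes\mathbf Q$ [Ta, §2].

Let $x$ be a codimension-one point of a normal integral noetherian scheme $S$. Its *inertia group* $I_x$ is the absolute Galois group of the fraction field of the strict henselization $\mathcal O^{\rm sh}_{S,x}$. It maps to $\pi_1(U)$ for every dense open $U\subset S$, and this map is trivial if $x\in U$. Such maps are defined up to conjugation, which does not affect whether a cohomology class vanishes on $I_x$.

Fix an embedding $\bar{\mathbf Q}_\ell\subset\mathbf C$. Let $U$ be connected and of finite type over $\mathbf Z[1/\ell]$. A representation of $\pi_1(U)$ *has weight $w$* if, at every closed point $u$, all eigenvalues of the geometric Frobenius $F_u$ have absolute value $|k(u)|^{w/2}$. Thus $\mathbf Q_\ell(1)$ has weight $-2$.

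We use the following four facts.

**(A) The Riemann hypothesis.** If $Y$ is smooth and proper over $\mathbf F_r$, the Frobenius eigenvalues on $H^i(Y_{\bar{\mathbf F}_r},\mathbf Q_\ell)$ have absolute value $r^{i/2}$. See [D1, 1.6] for projective $Y$ and [D2, 3.3.9] for proper $Y$.

**(B) Grothendieck's trace formula.** Let $C$ be a smooth affine geometrically connected curve over $\mathbf F_r$. Let $j:C^\circ\hookrightarrow C$ be a dense open, with geometric fundamental group $G$, and let $M$ be a representation of $\pi_1(C^\circ)$. Then
$$L(M,T):=\prod_{u\in C\text{ closed}}\det\big(1-T^{\deg u}F_u\mid M^{I_u}\big)^{-1}=\frac{P(T)}{\det(1-rTF\mid M_G)}$$
for a polynomial $P$, where $F$ is the geometric Frobenius of $\mathbf F_r$. This is the trace formula for the sheaf $j_*M$, which has $H^0_c=0$ and $H^2_c=M_G(-1)$ [D1, 1.14 and 2.10].

**(C) Abhyankar's lemma.** Let $(R,\mathfrak m)$ be a strictly henselian regular local ring in which $\ell$ is invertible, and let $t\in\mathfrak m\setminus\mathfrak m^2$. The maximal pro-$\ell$ quotient of $\pi_1(\operatorname{Spec}R[1/t])$ is $\mathbf Z_\ell(1)$. It is the Galois group of the tower obtained by adjoining the roots $t^{1/\ell^n}$ [SGA1, XIII 5.3].

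**(D) Purity.** Call an open subset $B'\subset B$ *big* if its complement $Z$ has codimension at least $2$. For such $B'$, restriction
$$H^2(B,\mu_{\ell^n})\to H^2(B',\mu_{\ell^n})$$
is bijective, because $H^i_Z(B,\mu_{\ell^n})=0$ for $i<4$. This vanishing is [Mi, VI.9.1] over $\bar k$, and follows over $k$ by the Hochschild–Serre spectral sequence.

### Abel–Jacobi classes

We recall the usual construction; see [Ja, §9]. Let $U$ be a connected noetherian scheme on which $\ell$ is invertible, and let $\pi:\mathcal X\to U$ be smooth and proper. The sheaves $R^i\pi_*\mathbf Z/\ell^n$ are locally constant and commute with base change.

A *relative cycle* $\zeta$ of codimension $p$ is an integral combination of closed subschemes of $\mathcal X$ that are flat over $U$ with fibres of pure codimension $p$. It has classes in $H^{2p}(\mathcal X,\mathbf Z/\ell^n(p))$, compatible with base change [SGA4½, Cycle, 2.3].

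Suppose that $\zeta$ is homologically trivial on one geometric fibre $\mathcal X_{\bar u}$. Then a fixed nonzero multiple of $\zeta$ vanishes in $H^0(U,R^{2p}\pi_*\mathbf Z/\ell^n(p))$ for all $n$. The Leray spectral sequence therefore gives classes in $H^1(U,R^{2p-1}\pi_*\mathbf Z/\ell^n(p))$. Passing to the limit and dividing by the multiple, we get
$$a(\zeta)\in H^1\big(\pi_1(U),\,H^{2p-1}(\mathcal X_{\bar u},\mathbf Q_\ell(p))\big).$$
This class is compatible with base change in $U$. For $U=\operatorname{Spec}K$ it defines the $\ell$-adic Abel–Jacobi map $z\mapsto a(z)$, a linear map on $CH^p_{\rm hom}(X)_{\mathbf Q}$.

## 3. The cup product of unramified classes

Let $\Gamma$ be the absolute Galois group of $K$. If $M$ is a finite $\Gamma$-module or a $\mathbf Z_\ell$-lattice with $\Gamma$-action, put
$$H^1_{\rm nr}(M)=\{a\in H^1(\Gamma,M)\ :\ a|_{I_x}=0\text{ for all }x\in B\text{ of codimension }1\}.$$

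**Lemma 1.** *An equivariant pairing $M\times M'\to\mu_{\ell^n}$ of finite $\Gamma$-modules induces a bilinear pairing*
$$H^1_{\rm nr}(M)\times H^1_{\rm nr}(M')\to H^2(B,\mu_{\ell^n}),$$
*functorially in the triple $(M,M',\mu_{\ell^n})$.*

*Proof.* Let $g:\operatorname{Spec}K\to B$ be the generic point. For every nonempty open $B'\subset B$, the Leray spectral sequence gives an exact sequence
$$0\to H^1(B',g_*M)\to H^1(\Gamma,M)\to H^0(B',R^1g_*M).$$
The stalk of $R^1g_*M$ is zero at the generic point, and is $H^1(I_x,M)$ at a point $x$ of codimension one. The support of a section of an étale sheaf is closed. So the section defined by a class $a\in H^1_{\rm nr}(M)$ vanishes on some big open $B'$, and $a$ lifts uniquely to $H^1(B',g_*M)$.

Given also $a'\in H^1_{\rm nr}(M')$, choose a big open $B'$ that works for both classes. Since $B$ is normal, $g_*\mu_{\ell^n}=\mu_{\ell^n}$. Hence we have a pairing of sheaves $g_*M\times g_*M'\to\mu_{\ell^n}$. By (D), the cup product of the two lifts is a class
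$$a\cup a'\in H^2(B',\mu_{\ell^n})=H^2(B,\mu_{\ell^n}).$$
This class does not change if $B'$ is replaced by a smaller big open. A finite intersection of big opens is big, so the class is independent of $B'$, bilinear and functorial. ∎

## 4. Classes of weight −1 are unramified

**Lemma 2.** *Let $C$ be a smooth connected curve over a finite field of characteristic different from $\ell$, and let $y\in C$ be a closed point. Let $V$ be a representation of $\pi_1(C\setminus y)$ of weight $-1$. Then every class in $H^1(\pi_1(C\setminus y),V)$ vanishes on $I_y$.*

*Proof.* We may assume that $C$ is affine. Let $\mathbf F_r$ be its field of constants, and put $I=I_y$.

The group $I$ has a normal subgroup of pro-order prime to $\ell$ with quotient $\mathbf Z_\ell(1)$. Therefore, compatibly with Frobenius,
$$H^1(I,V)=V_I(-1)=(W^I)^\vee,\qquad\text{where } W=V^\vee(1).$$
The representation $W$ again has weight $-1$. The restriction to $I$ of a global class is fixed by $F_y$, since it comes from the decomposition group. So it suffices to show that $F_y$ does not have the eigenvalue $1$ on $W^I$.

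Suppose that $F_y$ fixes a nonzero vector $w\in W^I$. Put $M=W^{\otimes3}$, which has weight $-3$. Then $F_y$ fixes the nonzero vector $w\otimes w\otimes w\in M^I$. So the Euler factor of $L(M,T)$ at $y$ has a pole at $T=1$.

There are $O(r^n)$ closed points $u\ne y$ of degree $n$, and at each of them the eigenvalues of $F_u$ have absolute value $r^{-3n/2}$. Hence the product of the other Euler factors converges absolutely for $|T|<r^{1/2}$, to a holomorphic function without zeros. It follows that $L(M,T)$ has a pole at $T=1$.

On the other hand, for $u\neq y$ the element $F_u$ acts on the quotient $M_G$ as $F^{\deg u}$. So the eigenvalues of $rF$ on $M_G$ have absolute value $r^{-1/2}$. By (B), $L(M,T)$ has no pole at $T=1$. This is a contradiction. ∎

**Lemma 3.** *Let $S$ be a normal integral scheme of finite type over $\mathbf Z[1/\ell]$, let $U\subset S$ be a dense open, and let $V$ be a representation of $\pi_1(U)$ of weight $-1$. Let $x\in S$ be a point of codimension one such that $\mathcal O_{S,x}$ contains a field. Then every class $a\in H^1(\pi_1(U),V)$ vanishes on $I_x$.*

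*Proof.* Let $0\to V\to E\to\mathbf Q_\ell\to0$ be the extension with class $a$. The class vanishes on a profinite group $H$ mapping to $\pi_1(U)$ exactly when $H$ fixes a vector of $E$ lying over $1$. This condition depends only on the image of $H$ in $GL(E)$. By averaging over cosets, it can be checked on an open subgroup of $H$.

*Step 1: make the monodromy pro-$\ell$.* Choose a stable lattice $E_0\subset E$. Replace $U$ by a connected finite étale cover that trivializes $E_0/\ell E_0$. Replace $S$ by its normalization in this cover, and $x$ by a point above it. This preserves the hypotheses and replaces $I_x$ by an open subgroup. The image of $\pi_1(U)$ in $GL(E)$ is now a pro-$\ell$ group.

*Step 2: choose a transversal curve.* Let $A_0$ be the image of $\mathbf Z$ in $\mathcal O_{S,x}$, and let $D$ be the reduced closure of $x$. Since $\mathcal O_{S,x}$ contains a field, $D$ dominates $\operatorname{Spec}A_0$. The fraction field of $A_0$ is perfect, so $D$ is generically smooth over $A_0$. After shrinking $S$ around $x$, we may assume that $D$ is smooth over $A_0$, that its ideal is generated by one function $t$, and that $S\setminus D\subset U$.

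Pick a closed point $y\in D$. Its residue field is finite, say of characteristic $c$. The ring $R=\mathcal O_{S,y}$ is regular because $R/tR$ is regular, and $t$ extends to a regular system of parameters $t,t_2,\dots,t_m$. If $A_0=\mathbf Z$, we take $t_2=c$; this is possible because $D$ is smooth over $\mathbf Z$.

In either case, $R/(t_2,\dots,t_m)$ is a discrete valuation ring of characteristic $c$ with uniformizer $t$. So, near $y$, the equations $t_2=\dots=t_m=0$ define a smooth connected curve $C\subset S$ over $\mathbf F_c$ that meets $D$ only at $y$. Let $I_y$ be the inertia group of $C$ at $y$.

*Step 3: compare the two inertia groups.* Both $\mathcal O^{\rm sh}_{S,x}$ and $\mathcal O^{\rm sh}_{C,y}$ are $R^{\rm sh}$-algebras. The first is the strict henselization of $R^{\rm sh}$ at the prime $(t)$, and the second is a quotient of $R^{\rm sh}$. So $I_x$ and $I_y$ both map to $\pi_1(U)$ through
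$$\Delta=\pi_1(\operatorname{Spec}R^{\rm sh}[1/t]).$$
By Step 1 and (C), $\Delta$ acts on $E$ through the Galois group $\mathbf Z_\ell(1)$ of the tower of roots $t^{1/\ell^n}$.

In both discrete valuation rings $t$ is a uniformizer, so the polynomials $Y^{\ell^n}-t$ are irreducible over both fraction fields. Hence $I_x$ and $I_y$ both surject onto $\mathbf Z_\ell(1)$, and they have the same image in $GL(E)$. By Lemma 2 applied to $C$, the class $a$ vanishes on $I_y$. Therefore it vanishes on $I_x$. ∎

## 5. Proof of the theorem

Put
$$V=H^{2p-1}(X_{\bar K},\mathbf Q_\ell(p)),\qquad V'=H^{2q-1}(X_{\bar K},\mathbf Q_\ell(q)).$$
Since $p+q=d+1$, cup product and trace on $X_{\bar K}$ give a $\Gamma$-equivariant pairing
$$V\times V'\to\mathbf Q_\ell(1).\tag{1}$$
Choose stable lattices $\Lambda\subset V$ and $\Lambda'\subset V'$ that pair into $\mathbf Z_\ell(1)$. Apply Lemma 1 to $\Lambda/\ell^n$ and $\Lambda'/\ell^n$, pass to the limit over $n$, and tensor with $\mathbf Q$. This gives a pairing
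$$H^1_{\rm nr}(\Lambda)_{\mathbf Q}\times H^1_{\rm nr}(\Lambda')_{\mathbf Q}\to H^2(B,\mathbf Q_\ell(1))\tag{2}$$
between subspaces of $H^1(\Gamma,V)$ and $H^1(\Gamma,V')$. Any two lattices are commensurable, so neither the subspaces nor the pairing depend on the choice of lattices.

**Claim.** *For $z\in CH^p_{\rm hom}(X)_{\mathbf Q}$, the class $a(z)$ lies in $H^1_{\rm nr}(\Lambda)_{\mathbf Q}$.*

*Proof.* We may assume that $z$ is an integral cycle. Extend $X$ and $z$ to a smooth proper family $\mathcal X\to U$ and a relative cycle $\zeta$ over a dense open $U\subset B$. A nonzero multiple of $a(z)$ then comes from $H^1(\pi_1(U),\Lambda)$, so it vanishes on $I_x$ for all $x\in U$ of codimension one. Only finitely many points $x$ of codimension one lie outside $U$. It therefore suffices to show, for each of them, that $a(z)$ vanishes in $H^1(I_x,V)=H^1(I_x,\Lambda)\otimes\mathbf Q$.

Fix such an $x$, and shrink $B$ to an affine neighbourhood of it. The data $(B,U,\mathcal X,\zeta)$ are of finite presentation. They descend to data $(S,U_0,\mathcal X_0,\zeta_0)$ of the same kind over a finitely generated subring $A\subset k$ containing $1/\ell$, with $S$ affine and smooth over $A$. If $X$ is projective, we take the families to be projective.

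After localizing $A$ we may assume that it is normal, and then $S$ is normal. By flatness $\mathcal O(S)$ embeds in $\mathcal O(S)\otimes_Ak=\mathcal O(B)$, so $S$ is integral.

Let $x_0\in S$ be the image of $x$. It has codimension at most one, because $B\to S$ is flat. It does not lie in $U_0$, so its codimension is exactly one. Its local ring contains the fraction field of $A$.

By smooth proper base change and (A), $V$ is a representation of $\pi_1(U_0)$ of weight $(2p-1)-2p=-1$. So $a(\zeta_0)$ vanishes on $I_{x_0}$ by Lemma 3. The local homomorphism $\mathcal O_{S,x_0}\to\mathcal O_{B,x}$ extends to the strict henselizations, so $I_x\to\pi_1(U_0)$ factors through $I_{x_0}$. Since $a(z)$ is the pullback of $a(\zeta_0)$, it vanishes on $I_x$. ∎

The claim holds equally in codimension $q$. We can therefore use (2) to define
$$h(z,z')=a(z)\cup a(z').$$
This is bilinear and involves no choices.

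It remains to compare $h$ with Beilinson's pairing. Let $k$ be algebraically closed and $B$ a proper curve. Let $j:U\hookrightarrow B$ be a dense open over which $X$, $z$ and $z'$ extend as above. Beilinson's pairing ([Be, §1.1]; see also [RS, §2]) regards the two Abel–Jacobi classes as elements of the subspaces
$$H^1(B,j_*V)\subset H^1(U,V),\qquad H^1(B,j_*V')\subset H^1(U,V').$$
It pairs them by Poincaré duality, that is, by the cup product induced by (1) followed by the trace:
$$H^1(B,j_*V)\times H^1(B,j_*V')\to H^2(B,\mathbf Q_\ell(1))\cong\mathbf Q_\ell.$$
(If duality is instead normalized on the total space $\mathcal X$, a universal Koszul sign appears, and one includes it in (1).)

The only big open of a curve is the curve itself. Also, a locally constant sheaf on the normal scheme $U$ is the direct image of its restriction to the generic point. Hence $g_*(\Lambda/\ell^n)=j_*(\Lambda/\ell^n)$, and likewise for $\Lambda'$. So the cup product of Lemma 1 is, in the limit, exactly the one just displayed, applied to the same classes. This proves the theorem. ∎

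## 6. Two remarks

Neither remark is used in the proof.

**The pairing is that of Rössler and Szamuely.** Let $b=\dim B$, and let $j:U\hookrightarrow B$ be as in the proof of the Claim. On a suitable big open $B'\supset U$, the intermediate extension $j_{!*}(V[b])$ equals $(j_*V)[b]$, and likewise for $V'$ [BBD, 2.1.11 and §2.2]. On $B'$, the pairing of complexes in [RS, §2] is therefore a shift of a map of sheaves
$$j_*V\otimes j_*V'\to\mathbf Q_\ell(1)=j_*\mathbf Q_\ell(1).$$
Such a map is determined by its restriction to $U$, which is (1) up to the sign convention for shifts. With matching signs, the two heights thus agree on $B'$, and hence on $B$ by (D).

**Rational coefficients over $\mathbf C$.** We also recover [RS, Theorem 1.2]: for $k=\mathbf C$, the values of $h$ lie in $H^2(B(\mathbf C),\mathbf Q(1))$. Choose a big open $B'\supset U$ such that $D=B'\setminus U$ is a smooth divisor. By the comparison theorem, $a(\zeta)$ comes from a topological class in $H^1(U(\mathbf C),V_{\mathbf Q})$, where $V_{\mathbf Q}=R^{2p-1}\pi_*\mathbf Q(p)$.

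A small loop around $D$ lies in the image of an inertia group, so by the Claim the topological class vanishes on it. The class therefore lies in $H^1(B'(\mathbf C),j_*V_{\mathbf Q})$, and the same holds for $z'$. Their topological cup product lies in
$$H^2(B'(\mathbf C),\mathbf Q(1))=H^2(B(\mathbf C),\mathbf Q(1)),$$
and it maps to $h(z,z')$ under the comparison isomorphism.
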